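\documentclass[amsmath,12pt,amssymb,preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{slashed}
\newcommand{\eps}{\epsilon}
\newcommand{\Li}{{\rm Li}_2}

\begin{document}
\title{Open charm and bottom mesons in hadronic matter\\
-- QCD sum rules at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The QCD sum rules for the $D$, $D_s$, $B$ and $B_s$ mesons in hot, isospin
asymmetric, strange hadronic matter are extended to order $\alpha_s$. The
one-loop Wilson coefficients of the quark number density
$\langle q_i^\dagger q_i\rangle$, of $m_s\langle s^\dagger s\rangle$, and of
the twist-2 quark and gluon operators of every spin are derived in closed form,
with their exact dependence on the heavy quark mass. This completes the odd sum
rule, which fixes the particle--antiparticle mass splitting, at order
$\alpha_s$ through dimension 4. We also show that the term
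$-\langle q_i^\dagger g_s\sigma\cdot G q_i\rangle/M^2$ of the odd sum rule in
current use is absent and would violate the axial Ward identity. Its removal
lowers the sensitivity of the $D$--$\bar D$ splitting to this poorly known
condensate by a factor of about five, and eliminates the reversed ordering of
the $D_s^\pm$ masses reported for nuclear matter. To first order in the
density, at fixed vacuum residue and for $\alpha_s=0.35$, the radiative
correction is proved to raise the leading term of the $D$--$\bar D$ splitting
by at least 42\%, for any Borel mass and continuum threshold. With standard
inputs, the splittings at saturation density change from 21 to 57 MeV for the
$D$ mesons and from 51 to 108 MeV for the $B$ mesons.
\end{abstract}
\maketitle

\section{Introduction}

An open heavy flavor meson responds to a hadronic medium mainly through its
light constituent. Baryonic matter contains more quarks than antiquarks, so
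the meson and its antiparticle acquire different masses. This difference
affects yield ratios such as $D^+/D^-$ and $D^0/\bar D^0$ at the energies of
the CBM experiment at FAIR. QCD sum rules \cite{SVZ} connect it to the
in-medium condensates through the operator product expansion (OPE).

The average mass of $D$ and $\bar D$ in nuclear matter was studied with this
method in Ref.~\cite{Hayashigaki}. Hilger, Thomas and K\"ampfer \cite{HTK}
included the part of the correlator which is odd in the energy, using the OPE
through dimension 5 documented in Ref.~\cite{ZHK}. They found a $D$--$\bar D$
splitting of 60 MeV at saturation density, which became 180 MeV when the
uncertain sign of $\langle q^\dagger g_s\sigma\cdot Gq\rangle$ was reversed. A
maximum entropy analysis of the same OPE gave 15 MeV \cite{SGO}, and four-quark
operators were added in Ref.~\cite{BHK}. Mishra \cite{Mishra} carried the sum
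rules over to hot asymmetric strange matter, with condensates from a chiral
SU(3) model. That work obtained splittings of about 32 MeV (charm) and 35 MeV
(bottom) at saturation density, and concluded that the strange-heavy mesons
have opposite mass orderings in nuclear and in hyperonic matter. Further
studies at finite temperature and density have since appeared for the $B^0$ and
the heavy vector mesons \cite{recent}.

Radiative corrections are known for the unit operator and for the scalar quark
condensate \cite{JL}, and the latter type of correction has been used in
nuclear matter \cite{Wang}. Neither of these operators produces a splitting.
The quark operators which are specific to the medium have, to our knowledge,
been treated only at tree level for the heavy-light mesons, although such
corrections are available for the nucleon \cite{GKP}.

In the present work we compute the missing corrections for all twist-2
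operators and for the strange quark mass term of dimension 4. The method is
that used for charm production in charged current deep inelastic scattering
\cite{DIS}. For a massless light quark, our spacelike kernels are related by
the divergence of the current to the structure functions calculated there. What
is new is the set of closed-form coefficients with their timelike spectral
densities and Borel transforms, the term of order $\alpha_s m_s$, and the
consequences for the masses. We also correct two terms of the OPE used in
Refs.~\cite{HTK,Mishra}. Wilson coefficients do not depend on the state, so
these results apply at any temperature, density, isospin asymmetry and
strangeness fraction at which the OPE can be used.

Section II sets up the sum rules and re-examines the tree-level OPE. Section
III contains the one-loop calculation and its checks. The in-medium masses are
discussed in section IV, and section V gives a summary.

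\section{QCD sum rule approach}

We denote the pole mass of the heavy quark $Q=c,b$ by $m$, and the
$\overline{\rm MS}$ masses of $Q$ and of the light quark $q_i=u,d,s$ at the
scale $\mu$ by $\bar m_Q$ and $m_q$. The ratio $\kappa=m_q/\bar m_Q$ and the
current $j=(\bar m_Q/m)\,i\bar q_i\gamma_5Q$ are independent of $\mu$. The
medium is homogeneous, isotropic and free of heavy quarks. For
$q=(\omega,\vec 0)$ we write
\begin{equation}
\Pi(\omega)=i\int d^4x\,e^{iq\cdot x}\langle T j(x)j^\dagger(0)\rangle
=\Pi^e(\omega^2)+\omega\,\Pi^o(\omega^2).
\end{equation}
The low lying spectrum is described by
${\rm Im}\,\Pi=\pi F_+\delta(\omega-m_+)-\pi F_-\delta(\omega+m_-)$, where
$m_+$ belongs to the particle ($Q\bar q_i$) and $m_-$ to the antiparticle. Let
$f$ and $g$ be the Borel transforms of $\Pi^e$ and $\Pi^o$, with Borel mass $M$
and with the continuum $\omega^2>s_0$ subtracted. Then \cite{HTK}
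\begin{equation}
m_+-m_-=\frac{gf'-fg'}{f^2+gg'},\qquad
m_+m_-=-\frac{ff'+g'^2}{f^2+gg'},
\label{masses}
\end{equation}
where a prime is a derivative with respect to $1/M^2$. The condensate parts of
the two Borel transforms are written as $e^{-t}P^e$ and $e^{-t}P^o$, with
$t=m^2/M^2$. We use the abbreviations
\begin{equation}
\Delta=m^2-q^2,\quad x=\frac{q^2}{m^2},\quad r=1-x,\quad \ell=\ln r,\quad
L_m=\ln\frac{m^2}{\mu^2},\quad a=\frac{\alpha_sC_F}{4\pi}=\frac{\alpha_s}{3\pi},
\end{equation}
as well as $L=L_m+2\ell$, $H_n=\sum_{j=1}^n1/j$ and $K_n=H_{n-1}+H_{n+1}$.

Let $O^q_n$ be the expectation value of the $0\dots0$ component of the
symmetric traceless $\overline{\rm MS}$ operator
$\bar q_i\gamma_{\mu_1}iD_{\mu_2}\cdots iD_{\mu_n}q_i$. Let $O^g_n$, for even
$n$, be its gluonic counterpart. Both equal $k_0^{n-1}$ for a unit density of
free massless quarks or gluons of energy $k_0$. The lowest ones are related to
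the usual condensates by \cite{Jin}
\begin{gather}
O^q_1=\langle q_i^\dagger q_i\rangle,\qquad
O^q_2=\langle q_i^\dagger iD_0q_i\rangle-\tfrac14m_q\langle\bar q_iq_i\rangle,
\qquad
O^q_3=-\langle q_i^\dagger D_0^2q_i\rangle+\tfrac1{12}O_G,\nonumber\\
O_G\equiv\langle q_i^\dagger g_s\sigma\cdot Gq_i\rangle,\qquad
O^g_2=-\big\langle G^a_{0\sigma}G^{a\,\sigma}_{0}
-\tfrac14G^a_{\mu\nu}G^{a\mu\nu}\big\rangle .
\label{ops}
\end{gather}
The sign convention is $D^2q_i=\frac12g_s\sigma\cdot Gq_i$ for a massless
quark. As in Refs.~\cite{HTK,Mishra}, $m_q$ is neglected at dimension 5. The
number densities are fixed exactly, at every temperature, by the baryon density
$\rho_B$, the isospin asymmetry $\eta=-\sum_hI_{3h}\rho_h/\rho_B$ and the net
strangeness fraction $f_s$:
\begin{equation}
\langle u^\dagger u\rangle=\Big(\frac{3-f_s}2-\eta\Big)\rho_B,\qquad
\langle d^\dagger d\rangle=\Big(\frac{3-f_s}2+\eta\Big)\rho_B,\qquad
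\langle s^\dagger s\rangle=f_s\rho_B .
\label{dens}
\end{equation}

We first derive the tree-level quark terms with the operator method
\cite{NSVZ}. With $P_\mu=iD_\mu$, the heavy quark propagator in an arbitrary
gluon field is $(\slashed q+\slashed P-m)^{-1}$. Placing it between the two
vertices gives
\begin{equation}
\Pi_{\rm tree}=\Big\langle\bar q_i\,
\frac{\slashed q+\slashed P-m}{m^2-(\slashed q+\slashed P)^2}\,q_i\Big\rangle
=\Big\langle\bar q_i\,(\slashed q+m_q-m)\,
\frac1{\Delta-2\omega P_0-\slashed P^2}\,q_i\Big\rangle .
\label{resolvent}
\end{equation}
In the second form, translation invariance has been used to let $\slashed P$
act on $\bar q_i$. Through second order in $P$, the last factor is
$1/\Delta+(2\omega P_0+\slashed P^2)/\Delta^2+4\omega^2P_0^2/\Delta^3$. The
equation of motion gives $\slashed P^2q_i=m_q^2q_i$ and
$\langle\bar q_iP_0q_i\rangle=m_qO^q_1$. The odd part through dimension 5 is
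therefore
\begin{equation}
\Pi^o_{\rm tree}=\Big(\frac1\Delta-\frac{2mm_q}{\Delta^2}\Big)
\langle q_i^\dagger q_i\rangle
-\frac{4\omega^2}{\Delta^3}\langle q_i^\dagger D_0^2q_i\rangle .
\label{treeodd}
\end{equation}
The even part of Eq.~(\ref{resolvent}) reproduces the quark terms of
Ref.~\cite{Mishra}. The odd part differs in two respects. The term
proportional to $m_q$ is not kept in Refs.~\cite{HTK,Mishra}. More importantly,
these works and Ref.~\cite{SGO} have the additional term
\begin{equation}
-O_G/\Delta^2\ \ {\rm in}\ \Pi^o,\qquad{\rm that\ is,}\qquad
-O_G/M^2\ \ {\rm in}\ P^o,
\label{spurious}
\end{equation}
which does not occur in Eq.~(\ref{treeodd}). In terms of diagrams,
$\slashed P^2=P^2+\frac12g_s\sigma\cdot G$ is the sum of a term from the Taylor
expansion of the light quark field and a term from gluon emission off the heavy
line. These contribute $-O_G/2\Delta^2$ and $+O_G/2\Delta^2$, and cancel just
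as their counterparts in the even part do. Expression (\ref{spurious}) is what
one obtains if they are taken with equal signs.

There is an independent argument which holds to all orders. The axial current
$J_5^\mu=\bar q_i\gamma^\mu\gamma_5Q$ obeys
$\partial_\mu J_5^\mu=m(1+\kappa)j$. Let $\Pi_5^{\mu\nu}$ be its correlator.
Two integrations by parts and the equal time commutators of the axial charge
give the Ward identity which underlies the Adler--Weisberger relation
\cite{AW},
\begin{equation}
m^2(1+\kappa)^2\,\Pi(\omega)=\omega^2\Pi_5^{00}(\omega)
+\omega\langle q_i^\dagger q_i-Q^\dagger Q\rangle
-(\bar m_Q+m_q)\langle\bar q_iq_i+\bar QQ\rangle ,
\label{ward0}
\end{equation}
up to contact terms independent of the state. The Wilson coefficients of
$\Pi_5^{00}$ are regular at $\omega=0$, since $q$ can be routed along the heavy
line in every graph. With $\langle Q^\dagger Q\rangle=0$, the OPE must then
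satisfy
\begin{equation}
\Pi^o(0)=\frac{\langle q_i^\dagger q_i\rangle}{m^2(1+\kappa)^2},
\label{ward}
\end{equation}
with no radiative correction and no other operator. Equation (\ref{treeodd})
obeys this condition to first order in $\kappa$, whereas the term
(\ref{spurious}) violates it.

At order $\alpha_s$ we write the twist-2 terms and the light quark mass term as
\begin{equation}
\Pi\supset\sum_{n\ge1}\frac{2^{n-1}\omega^n}{\Delta^n}
\Big[(1+a\,c^q_n)\,O^q_n+\frac{\alpha_s}{2\pi}\,c^g_n\,O^g_n\Big]
-\frac{2mm_q\,\omega}{\Delta^2}(1+a\,d)\,O^q_1 ,
\label{ope}
\end{equation}
where the gluon term is present only for even $n$. The functions $c^q_n$,
$c^g_n$ and $d$ are computed in the next section.

\section{Wilson coefficients at order $\alpha_s$}

We match Eq.~(\ref{ope}) to the spin averaged forward amplitude $T$ of the
current on an on-shell parton of momentum $k$. A unit density of such partons
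contributes $T/2k_0$ to $\Pi$. We work in $4-2\eps$ dimensions and expand to
first order in $m_q$ before integrating, so that $k^2=0$. Loop corrections to
the operator matrix elements are then scaleless. Hence the Taylor coefficients
of $T$ in $\nu=2k\cdot q$ are the bare Wilson coefficients. Anticommuting the
two $\gamma_5$ matrices turns $j$ into a scalar current with $m_q\to-m_q$. The
Born amplitude for a quark is $(\nu-2mm_q)/(\Delta-\nu)$, and that for an
antiquark follows from $\nu\to-\nu$.

At fixed $q^2<0$, the quark amplitude has only the cut $\nu\ge\Delta$. A crossed
cut needs an additional quark pair and starts at order $\alpha_s^2$. As in deep
inelastic scattering, the one-loop amplitude grows at most like a power of
$\ln\nu$. One subtraction at $\nu=0$ is thus enough, and the subtraction
constant concerns only the scalar operators. Setting $z=\Delta/\nu$ and
\begin{equation}
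\frac1\pi{\rm Im}\,T=C(z)-\frac{2mm_q}\Delta D(z),
\end{equation}
the dispersion relation gives, before renormalization,
\begin{equation}
1+a\,c_n^q=\int_0^1dz\,z^{n-1}C(z),\qquad 1+a\,d=\int_0^1dz\,D(z).
\label{moments}
\end{equation}
At tree level $C=D=\delta(1-z)$.

Consider first the virtual correction, for which the final heavy quark has
momentum $p=k+q$ with $p^2=m^2$. Between the spinors, the numerator of the
vertex graph with loop momentum $l$ is
$2\Delta+4l\cdot(p+k)-2(m-m_q)\slashed l+(4-2\eps)l^2$. We combine the
denominators and integrate over $l$ and over the overall scale of the two quark
Feynman parameters. With $\Lambda=\xi(\Delta+\xi q^2)$, the form factor of $j$
is
\begin{align}
F=1&+a\,e^{\eps\gamma_E}\Gamma(1+\eps)\int_0^1d\xi
\Big(\frac{\mu^2}{\Lambda}\Big)^{\eps}
\Big[\frac{\Delta/\eps+2\xi m^2+2mm_q}{(1-2\eps)\Lambda}
+\frac{4-2\eps}{\eps}\Big]\nonumber\\
&-\frac{3a}2\Big(\frac3\eps-3L_m+4\Big).
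\end{align}
The last term comes from the on-shell factor $Z_mZ_2^{1/2}$ of the heavy quark.
Expanding in $\eps$, we get
\begin{align}
\frac{2(F-1)}a={}&-\frac2{\eps^2}+\frac{2L-5}\eps-L^2+5L_m+\frac{4\ell}x
-4\Li(x)-\zeta_2-8\nonumber\\
&-\frac{4mm_q}\Delta\Big(\frac1\eps+2-L\Big),
\label{virt}
\end{align}
where $\zeta_2=\pi^2/6$. The first line agrees with the known heavy-to-light
form factor \cite{BFPS}.

Next consider the emission of a gluon of momentum $l$. We define
$s=(k+q)^2$, $\sigma=s-m^2=\nu-\Delta$ and $\tau=2k\cdot l$. Dropping a term
proportional to $l^\alpha$, the two graphs sum to
\begin{equation}
\bar u(p)\big[E^\alpha+b\,\gamma^\alpha\slashed l\,\big]u(k),\qquad
E^\alpha=\frac{2p^\alpha}\sigma-\frac{2k^\alpha}\tau,\qquad
b=\frac1\sigma-\frac1\tau .
\end{equation}
In the spin averaged square, the eikonal term is $-E^2(\nu-\tau-2mm_q)$, with
$-E^2=4(\nu-\tau)/\sigma\tau-4m^2/\sigma^2$. The interference term is
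$4b(\nu-\tau-m^2\tau/\sigma)$, and the remaining term is
$2(1-\eps)b^2\sigma\tau$. Their sum is
\begin{equation}
S=\frac{2[\Delta^2+(\nu-\tau)^2-\eps(\sigma-\tau)^2]}{\sigma\tau}
-\frac{4m^2\Delta}{\sigma^2}
-8mm_q\Big[\frac{\nu-\tau}{\sigma\tau}-\frac{m^2}{\sigma^2}\Big].
\label{square}
\end{equation}
With $\tau=\beta\nu\sigma/s$, the two-body phase space gives
\begin{equation}
\frac1\pi{\rm Im}\,T_{\rm real}=a\,\frac\sigma s
\Big(\frac{\mu^2s}{\sigma^2}\Big)^\eps\frac{e^{\eps\gamma_E}}{\Gamma(1-\eps)}
\int_0^1d\beta\,[\beta(1-\beta)]^{-\eps}S .
\label{ps}
\end{equation}
The integrals over $\beta$ are Euler beta functions. We introduce
$h=zs/m^2=r+xz$ and
$\Omega=a(1-\frac32\zeta_2\eps^2)e^{-\eps L}(zh)^\eps(1-z)^{-2\eps}$. Up to
terms which vanish with $\eps$,
\begin{align}
C_{\rm real}&=\Omega\Big[-\frac2\eps\,\frac{1+z^2}{1-z}
-\frac{4z^2}{(1-2\eps)h(1-z)}+2(1-z)-\frac{4r}h+\frac{r^2(1-z)}{h^2}\Big],
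\nonumber\\
D_{\rm real}&=-\Omega\,\frac{4z}{1-z}\Big[\frac1\eps+\frac1{1-2\eps}\Big].
\end{align}
We now insert
\[
(1-z)^{-1-2\eps}=-\frac{\delta(1-z)}{2\eps}+\frac1{(1-z)_+}
-2\eps\Big(\frac{\ln(1-z)}{1-z}\Big)_++O(\eps^2).
\]
In both $C_{\rm real}$ and $D_{\rm real}$, the coefficient of $a\,\delta(1-z)$
is $2/\eps^2+(2-2L)/\eps+L^2-2L+4-3\zeta_2$. Adding the first line of
Eq.~(\ref{virt}) cancels the soft poles and leaves
\begin{equation}
V=-\frac3\eps+3L_m+4X_1-8-4\Li(x)-4\zeta_2 .
\end{equation}
Here we have introduced the functions
\begin{equation}
X_j=\int_0^1dz\,\frac{xz^j}h
=q^2\int_{m^2}^\infty\frac{ds'\,(1-m^2/s')^j}{s'(s'-q^2)},\qquad
X_0=-\ell,\qquad X_j=\frac1j-\frac rxX_{j-1}.
\label{X}
\end{equation}
With the distribution
$U(z)=2\big(\frac{\ln(1-z)}{1-z}\big)_+-\frac{\ln(zh)}{1-z}$, the complete
kernels are
\begin{align}
C={}&(1+aV)\,\delta(1-z)+a\Big[-2\Big(\frac1\eps-L\Big)\frac{1+z^2}{(1-z)_+}
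+2(1+z^2)U\nonumber\\
&\qquad-\frac{4z^2}{h(1-z)_+}+2(1-z)-\frac{4r}h+\frac{r^2(1-z)}{h^2}\Big],
\label{C}\\
D={}&\Big[1+aV+2a\Big(\frac1\eps+2-L\Big)\Big]\delta(1-z)
-4a\Big(\frac1\eps+1-L\Big)\frac z{(1-z)_+}+4azU .
\label{D}
\end{align}
Their moments follow from
\begin{gather}
\int_0^1\frac{z^j\,dz}{(1-z)_+}=-H_j,\qquad
\int_0^1z^jU\,dz=H_j^2+\zeta_2+\Li(x)-\sum_{k=1}^j\frac{X_k}k,\nonumber\\
\int_0^1\frac{z^j\,dz}{h(1-z)_+}=X_j-H_j,\qquad
\int_0^1\frac{rz^{n-1}}h\,dz=\frac1n-X_n,\nonumber\\
\int_0^1\frac{r^2z^{n-1}(1-z)}{h^2}\,dz=\frac1{n(n+1)}+(n-1)X_n-nX_{n+1}.
\label{ints}
\end{gather}
The terms containing $h$ are obtained from $1=h+x(1-z)$ and $r=h-xz$, and by
partial integration with $d\ln h/dz=x/h$ and $d(z/h)/dz=r/h^2$.

In the moments, $\Li(x)$ and $\zeta_2$ cancel. The pole left in $c^q_n$ is
$(2K_n-3)/\eps$. It matches the one-loop evolution
$dO^q_n/d\ln\mu^2=-a(2K_n-3)O_n^q$ of the non-singlet operators, and is removed
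by their renormalization. We thus obtain, for all $n\ge1$,
\begin{equation}
c^q_n=(3-2K_n)L_m+b_n
+q^2\int_{m^2}^\infty ds\,\frac{R_n(1-m^2/s)}{s(s-q^2)},
\label{cq}
\end{equation}
where
\begin{align}
b_n&=2H_{n-1}^2+2H_{n+1}^2+4H_{n+1}-8-\frac1n-\frac3{n+1},\nonumber\\
R_n(v)&=4K_n+4v+(n+3)v^n-(n+4)v^{n+1}
-2\sum_{j=1}^{n-1}\frac{v^j}j-2\sum_{j=1}^{n+1}\frac{v^j}j .
\label{bR}
\end{align}
The integral in Eq.~(\ref{cq}) is evaluated by replacing $v^j$ with $X_j$. This
form also provides the continuation to timelike momenta, with spectral density
$R_n$. The first three cases are
\begin{align}
b_1&=0,& R_1&=6+6v-6v^2,\nonumber\\
b_2&=\tfrac{59}9,& R_2&=\tfrac{34}3+4v^2-\tfrac{20}3v^3,\nonumber\\
b_3&=\tfrac{895}{72},& R_3&=\tfrac{43}3-2v^2+\tfrac{16}3v^3-\tfrac{15}2v^4 .
\end{align}
For the number density this gives $c^q_1=-3-6\ell+6/x+6r\ell/x^2$.

The integral of Eq.~(\ref{D}) is $1+a(3/\eps+4-3L_m-12\ell)$. Its pole is
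cancelled by the renormalization of the light quark mass,
$m_q^{\rm bare}=m_q(1-3a/\eps)$. Since $m=\bar m_Q[1+a(4-3L_m)]$, we have
\begin{equation}
d=4-3L_m-12\ell,\qquad m_q(1+a\,d)=\kappa m\,(1-12a\ell).
\label{d}
\end{equation}

For a gluon target we cross the $m_q=0$ part of Eq.~(\ref{square}). This
replaces $\sigma\leftrightarrow-(\nu-\tau)$ and $C_F\to-1/[2(1-\eps)]$, and
gives
\begin{equation}
C_FS\to\frac1{2(1-\eps)}\Big[\frac{2(\Delta^2+\sigma^2-\eps\nu^2)}{\tau(\nu-\tau)}
+\frac{4m^2\Delta}{(\nu-\tau)^2}\Big].
\end{equation}
Inserting this in Eq.~(\ref{ps}), we find
\begin{equation}
\frac1\pi{\rm Im}\,T_g=\frac{\alpha_s}{4\pi}\Big\{[z^2+(1-z)^2]
\Big(-\frac1\eps+L+2\ln\frac{1-z}z\Big)+4z(1-z)\Big\}.
\end{equation}
The pole is removed by the mixing of $O^q_n$ with $O^g_n$. The amplitude $T_g$
is even in $\nu$, so its two cuts contribute equally. The moments are
\begin{equation}
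c^g_n=\frac{n^2+n+2}{n(n+1)(n+2)}\,L-\frac{2H_{n-1}}n+\frac{4H_n}{n+1}
-\frac{4H_{n+1}}{n+2}+\frac4{(n+1)(n+2)},
\label{cg}
\end{equation}
and in particular $c^g_2=L/3-1/2$. Equations (\ref{cq}), (\ref{d}) and
(\ref{cg}) determine the OPE (\ref{ope}). They pass four checks, none of which
was used in the derivation.

(i) At $q^2=0$ we have $c^q_1=0$ and $\ell=0$. Hence
$\Pi^o(0)=(1-2\kappa)O^q_1/m^2$, with no term of order $\alpha_s$ or
$\alpha_s\kappa$, as the Ward identity (\ref{ward}) demands.

(ii) For $-q^2\gg m^2$, the relation $R_n(1)=2K_n+3$ shows that
$m^2(1+ac_n^q)$ contains no logarithm of $m$ once it is expressed through
$\bar m_Q^2(\mu)$. This is required for the massless limit to exist.

(iii) For $m\to\infty$ at fixed ${\cal E}=\Delta/2m$, the heavy propagator
becomes a Wilson line. Consider the quark bilinear joined by a Euclidean line of
length $\lambda$, with the Dirac matrix along the line. Its spin-$n$ coefficient
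is \cite{Izubuchi}
\begin{gather*}
1+a\big[4K_n\ln(\mu\lambda e^{\gamma_E}/2)+w_n\big],\\
w_n=\frac{4n+10}{n(n+1)}+4H_{n-1}(1-H_{n-1})-4\sum_{j=1}^{n-1}\frac1{j^2}.
\end{gather*}
We take the Laplace transform with weight $\lambda^{n-1}e^{-{\cal E}\lambda}$
and multiply by the squared matching coefficient of the current, $1+a(3L_m-4)$
\cite{EH}. This predicts
$c_n^q\to3L_m-4+4K_n[H_{n-1}-\ln(2{\cal E}/\mu)]+w_n$. Equation (\ref{cq}),
with $X_j\to1/j$ for $j\ge1$, reproduces this for every $n$.

(iv) The spin-2 gluon term was computed with a light quark mass as regulator in
Eq.~(2.31) of Ref.~\cite{ZHK}. The one-loop gluon matrix element of a twist-2
operator of a massive quark is a pure logarithm in the $\overline{\rm MS}$
scheme \cite{Buza}. The conversion to this scheme is therefore the replacement
$m_d\to\mu$, and it gives exactly our $c_2^g$.

To perform the Borel transformation we define
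$Y_k=\int_1^\infty dy\,y^{-k}/(y-x)$. The recursion in Eq.~(\ref{X}) gives
\begin{align}
\frac{c^q_1}r={}&\frac{3-6\ell}r-6Y_2,\label{dec1}\\
\frac{xc^q_2}{r^2}={}&\Big(\frac1{r^2}-\frac1r\Big)\frac{19-8L_m-34\ell}3
-\frac2{3r}-\frac83Y_1+\frac{20}3Y_2,\nonumber\\
\frac{xc^q_3}{r^3}={}&\Big(\frac1{r^3}-\frac1{r^2}\Big)\frac{68-25L_m-86\ell}6
+\frac{11}{6r^2}+\frac{19+24\ell}{12r}-2Y_1+\frac{13}6Y_2-\frac{15}2Y_3 .
\nonumber
\end{align}
Let ${\cal L}=\ln t+\gamma_E$ and $e_k=\int_1^\infty dy\,y^{-k}e^{-t(y-1)}$. A
term $1/r^k$, $\ell/r^k$ or $Y_k$ in $m^2\Pi^{e,o}$ contributes
$t^{k-1}/(k-1)!$, $t^{k-1}(H_{k-1}-{\cal L})/(k-1)!$ or $e_k$, respectively, to
$P^{e,o}$. The sum rules then take the form
\begin{align}
P^o={}&\Big\{1+aA_1-2\kappa t\,[1+12a({\cal L}-1)]\Big\}O^q_1\nonumber\\
&+\frac4{m^2}\Big[\Big(\frac{t^2}2-t\Big)\Big(O^q_3-\frac{O_G}{12}\Big)
+aA_3O^q_3\Big],
\label{Po}\\
P^e={}&-m(1+aA_0)\langle\bar q_iq_i\rangle
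+\frac{1+t}2m_q\langle\bar q_iq_i\rangle
+\frac1{12}\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle\nonumber\\
&+2(t-1+aA_2)O^q_2-A_g\frac{\alpha_s}\pi O^g_2
+\frac4m\Big(\frac{t^2}2-t\Big)\langle\bar q_iD_0^2q_i\rangle ,
\label{Pe}
\end{align}
with
\begin{align}
A_1={}&3+6{\cal L}-6e_2,\nonumber\\
A_2={}&(t-1)\big(\tfrac{34}3{\cal L}-\tfrac83L_m-5\big)-12
-\tfrac83e_1+\tfrac{20}3e_2,\nonumber\\
A_3={}&\big(\tfrac12t^2-t\big)\big(\tfrac{43}3{\cal L}-\tfrac{25}6L_m\big)
-\tfrac{61}{12}t^2+\tfrac{29}6t+\tfrac{19}{12}-2{\cal L}
-2e_1+\tfrac{13}6e_2-\tfrac{15}2e_3,\nonumber\\
A_g={}&(t-1)\Big(\tfrac12+\tfrac23\gamma_E
+\tfrac13\ln\frac{\mu^2m^2}{M^4}\Big)-\tfrac23t .
\label{A}
\end{align}
The function $A_0=2+3L_m-6e_1$ is the result of Ref.~\cite{JL}, rewritten for
the pole mass and for our normalization of $j$. It satisfies
Eq.~(\ref{ward0}) at $\omega=0$.

Where $A_g$ has $\frac12+\frac23\gamma_E$, Refs.~\cite{HTK,Mishra} have
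$\frac7{18}-\frac23\gamma_E$. The difference amounts to a finite redefinition
of $O^q_2$. Equation (\ref{A}) is the form to be used with $\overline{\rm MS}$
parton distributions.

The one-loop terms have spectral tails above $s_0$, which belong to the
continuum. The densities to be subtracted follow from Eq.~(\ref{ope}) with
${\rm Im}\,c_n^q=\pi R_n$ and ${\rm Im}\,\ell=-\pi$. For the scalar condensate
the density is ${\rm Im}\,\Pi^e/\pi=6am\langle\bar q_iq_i\rangle/s$.

\section{Results and discussions}

Equations (\ref{masses}), (\ref{Po}) and (\ref{Pe}) give the masses for any set
of condensates, including those of the chiral SU(3) model. We discuss them to
first order in the medium changes of the condensates, at fixed $M$ and $s_0$,
where they can be solved in closed form. Let $m_H$ and $f_H$ be the vacuum mass
and decay constant. In vacuum we have $g=0$, $f'=-m_H^2f$ and
$f=f_H^2m_H^4e^{-m_H^2/M^2}/[m^2(1+\kappa)^2]$. Expanding Eq.~(\ref{masses})
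about these values gives
\begin{equation}
m_--m_+=N(u+\partial_t)P^o,\qquad
\frac{m_++m_-}2-m_H=-\frac N{2m_H}(u+\partial_t)\,\delta P^e ,
\label{linear}
\end{equation}
where $\delta P^e$ is the medium change of $P^e$, and
\begin{equation}
u=\frac{m_H^2}{m^2}-1,\qquad N=\frac{(1+\kappa)^2e^{ut}}{f_H^2(1+u)^2}.
\end{equation}

We first show that a large correction to the splitting cannot be avoided by a
choice of $M$ or $s_0$. The first of Eqs.~(\ref{linear}) is an integral of the
odd spectral density up to $s_0$, with weight $(m_H^2-s)e^{-s/M^2}$. The
thresholds of particle and antiparticle may also be allowed to differ, as in
Ref.~\cite{HTK}. At first order this adds an unknown multiple of
$\delta(s-s_0)$, which is eliminated by an extra factor $(s_0-s)/(s_0-m_H^2)$
in the weight. Let $w=s/m^2-1$ and $u_0=s_0/m^2-1>u>0$. The two weights,
normalized to one at $w=0$, are
\begin{equation}
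\phi(w)=\Big(1-\frac wu\Big)e^{-tw}\qquad{\rm and}\qquad
\phi(w)=\Big(1-\frac wu\Big)\Big(1-\frac w{u_0}\Big)e^{-tw}.
\label{weights}
\end{equation}
For $\kappa=0$, Eq.~(\ref{dec1}) shows that the contribution of
$\langle q_i^\dagger q_i\rangle$ to the splitting is its tree-level value times
$1+a{\cal K}$, with
\begin{equation}
{\cal K}=3-6\ln u_0+6\int_0^{u_0}dw
\Big[\frac{1-\phi(w)}w-\frac{\phi(w)}{(1+w)^2}\Big].
\end{equation}
Both weights satisfy $\phi\le1-w/u$ for $0\le w\le u$, and $\phi\le0$ for
$u\le w\le u_0$. The integrand decreases as $\phi$ increases. The first interval
therefore contributes at least $\ln(1+u)/u$ to the integral, and the second at
least $\ln(u_0/u)$. It follows that
\begin{equation}
{\cal K}\ \ge\ 3-6\ln u+\frac{6\ln(1+u)}u
\label{bound}
\end{equation}
for every Borel mass, every $s_0>m_H^2$, and both treatments of the thresholds.
For $m_c=1.5$ GeV and $m_b=4.7$ GeV \cite{HTK,Mishra}, the bound is 11.34 for
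the $D$ and 16.38 for the $B$ mesons. At fixed vacuum residue, the density term
is thus enhanced by at least 42\% for charm with $\alpha_s=0.35$. For bottom,
the enhancement is at least 38\% even with $\alpha_s(m_b)\simeq0.22$.

For numerical illustration we use these quark masses, with $\mu=1.5$ GeV and
$\alpha_s=0.35$ in both sectors. We take $t=2.5$ for charm and $t=7.5$ for
bottom. These correspond to $M=0.95$ and 1.72 GeV, close to the minima of the
Borel curves in Ref.~\cite{HTK}. For $(D,D_s,B,B_s)$ we use
$m_H=(1.869,1.968,5.279,5.367)$ GeV, and the rounded lattice values
$f_H=(212,250,190,230)$ MeV and $\kappa=(0,0.085,0,0.019)$ \cite{FLAG}. With
$\rho_0=0.15\ {\rm fm}^{-3}$, this gives $N\rho_0=(42.3,44.5,142.7,130.0)$ MeV.
Table \ref{tabA} lists the values of the functions needed in
Eq.~(\ref{linear}). For the thresholds $s_0=7.5$ and 37.8 GeV$^2$ of
Ref.~\cite{Mishra}, subtracting the one-loop tails changes the entries below by
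less than 0.1 MeV, and we leave it out.

\begin{table}
\caption{The functions $A$ and their derivatives for charm ($t=2.5$, $L_m=0$)
and bottom ($t=7.5$, $L_m=2.284$).}
\label{tabA}
\begin{ruledtabular}
\begin{tabular}{lrrrrr}
 & $A_0$ & $A_1$ & $A_2$ & $A_3$ & $A_g$\\ \hline
charm, $A$ & 0.179 & 10.514 & 6.688 & $-9.285$ & 0.577\\
charm, $\partial_tA$ & 0.579 & 2.774 & 18.568 & 14.688 & 1.229\\
bottom, $A$ & 8.138 & 17.909 & 107.26 & 315.97 & 4.533\\
bottom, $\partial_tA$ & 0.086 & 0.870 & 28.07 & 147.45 & 1.378
\end{tabular}
\end{ruledtabular}
\end{table}

For symmetric nuclear matter we adopt the condensates of Refs.~\cite{HTK,Jin},
and read them as values at the scale $\mu$. Their medium parts, divided by
$\rho_B$, are as follows.
\begin{itemize}
\item Odd sum rule: $O^q_1\to3/2$, $O^q_3\to0.031$ GeV$^2$ and
$O_G\to0.33$ GeV$^2$.
\item Even sum rule: $\langle\bar qq\rangle\to45/11$, $O_2^q\to0.18$ GeV,
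$\frac{\alpha_s}\pi O_2^g\to0.05$ GeV,
$\langle\frac{\alpha_s}\pi G^2\rangle\to-0.65$ GeV and
$\langle\bar qD_0^2q\rangle\to0.075$ GeV$^2$.
\end{itemize}
Table \ref{tabM} compares the OPE of Refs.~\cite{HTK,Mishra} with the present
one for identical inputs. The ``previous'' columns differ from the numbers
quoted in those works, which solve the nonlinear equations, determine $M$ from
the Borel curves and take the residue from the vacuum sum rule.

\begin{table}
\caption{Contributions (in MeV) to the splitting and to the average mass shift
in symmetric nuclear matter at $\rho_B=\rho_0$, from Eq.~(\ref{linear}).}
\label{tabM}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
 & $D$, previous & $D$, present & $B$, previous & $B$, present\\ \hline
$\langle q^\dagger q\rangle$ & 35.1 & 55.3 & 56.0 & 100.1\\
$O_3^q$ & 4.3 & 5.1 & 9.5 & 16.4\\
$O_G$ & $-18.6$ & $-3.8$ & $-14.8$ & $-8.4$\\
$m_--m_+$ & 21 & 57 & 51 & 108\\ \hline
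$\langle\bar qq\rangle$ & 38.4 & 40.2 & 67.9 & 89.3\\
$O_2^q$ & $-7.5$ & $-10.8$ & $-13.1$ & $-23.3$\\
$O_2^g$ & 0.0 & 0.9 & 0.1 & 1.7\\
remaining operators & $-3.8$ & $-3.8$ & $-10.1$ & $-10.1$\\
$(m_++m_-)/2-m_H$ & 27 & 26 & 45 & 58
\end{tabular}
\end{ruledtabular}
\end{table}

The average mass changes only moderately, while the splitting more than doubles
in both sectors. The shifts of $(D,\bar D)$ move from $(17,37)$ to $(-2,55)$
MeV, and those of $(\bar B,B)$ from $(20,70)$ to $(4,112)$ MeV. For these inputs,
the mass increase is carried almost entirely by the mesons which contain a light
quark rather than a light antiquark.

The removal of the term (\ref{spurious}) also reduces the main condensate
uncertainty. If the sign of $O_G$ is reversed at fixed $O_3^q$, the
$D$--$\bar D$ splitting goes from 21 to 58 MeV with the previous OPE, but only
from 57 to 64 MeV with the present one. The sensitivity is smaller by a factor
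of 4.9 for charm and 1.7 for bottom.

The dependence on isospin asymmetry and strangeness follows from
Eq.~(\ref{dens}). Through dimension 4, the splittings are
\begin{align}
m_{D^-}-m_{D^+},\ \ m_{\bar D^0}-m_{D^0}
&\simeq37\ {\rm MeV}\ \Big(\frac{3-f_s}2\pm\eta\Big)\frac{\rho_B}{\rho_0},
\nonumber\\
m_{B^0}-m_{\bar B^0},\ \ m_{B^+}-m_{B^-}
&\simeq67\ {\rm MeV}\ \Big(\frac{3-f_s}2\pm\eta\Big)\frac{\rho_B}{\rho_0},
\nonumber\\
m_{D_s^-}-m_{D_s^+}&\simeq(49-29)\ {\rm MeV}\ f_s\,\frac{\rho_B}{\rho_0},
\nonumber\\
m_{B_s^0}-m_{\bar B_s^0}&\simeq(70-30)\ {\rm MeV}\ f_s\,\frac{\rho_B}{\rho_0}.
\label{final}
\end{align}
The upper sign belongs to the first pair in each line. These relations need no
model of the condensates, and the temperature enters them only beyond first
order, through $f$. The negative entries are the contributions of
$m_s\langle s^\dagger s\rangle$. With the same $N$, the previous OPE gives 32
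and 40 MeV in place of the two brackets. The strange quark mass term thus
cancels more than half of the density term for the $D_s$ mesons, and cannot be
neglected in hyperonic matter.

In nuclear matter $\langle s^\dagger s\rangle=0$, and the splitting of the
strange-heavy mesons starts at dimension 5. References \cite{HTK,Mishra} take
the strange $O_3^q$ and $O_G$ to be the light quark values multiplied by the
strangeness content $y_N$ of the nucleon, and find $m_+>m_-$. With $y_N=0.49$
\cite{Mishra}, the previous OPE indeed gives $m_--m_+=-8.7$ MeV for $D_s$ and
$-2.6$ MeV for $B_s$ in Eq.~(\ref{linear}). The present OPE gives $+0.6$ and
$+3.8$ MeV for the same condensates.

The reversal can be traced to the term (\ref{spurious}) at any Borel mass. In
units of $Ny_N\rho_B\,{\rm GeV}^2/m^2$, that term contributes $-0.33\,(ut+1)$
to $m_--m_+$. The true tree-level term is $0.014\,[u(t^2/2-t)+t-1]$. It is
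positive for $t\ge2$, and for $t<2$ its magnitude is less than 5\% of the
former.

The absolute values in Table \ref{tabM} and Eq.~(\ref{final}) keep the
systematic uncertainties of the pole ansatz, and are much less precise than the
enhancement factor. The linearized splitting has no Borel plateau. Between
$t=2$ and $t=3$, the density term for the $D$ mesons runs from 42 to 74 MeV,
while $1+a{\cal K}$ stays between 1.57 and 1.59. The second weight in
Eq.~(\ref{weights}) multiplies the tree-level density term by $u_0/(u_0-u)$,
which is 1.3 for $D$ and 1.6 for $B$. It changes ${\cal K}$ only from 15.5 to
15.8 and from 21.2 to 21.8, respectively. Finally, using $\alpha_s=0.22$ lowers
the density term for the $B$ mesons from 100 to 84 MeV, which indicates that the
terms of order $\alpha_s^2$ may be sizable.

\section{Summary}

We have extended the QCD sum rules for the pseudoscalar open charm and open
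bottom mesons in hadronic matter to next-to-leading order. The one-loop
coefficients of all twist-2 operators and of
$m_q\langle q_i^\dagger q_i\rangle$ are given in Eqs.~(\ref{cq}), (\ref{d}) and
(\ref{cg}). Through dimension 4, the odd sum rule (\ref{Po}) is now complete at
order $\alpha_s$, and so is the even sum rule (\ref{Pe}) for a massless light
quark.

A mixed condensate term of the odd sum rule used so far has been shown to be
absent, both by direct calculation and from the axial Ward identity. Without it,
the $D$--$\bar D$ splitting is dominated by the exactly known quark number
density, and the reported reversal of the $D_s$ and $B_s$ mass ordering in
nuclear matter disappears. The radiative correction to the density term obeys
the lower bound (\ref{bound}), which is independent of the Borel mass and of the
threshold. For standard inputs, the two effects together more than double the
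$D$--$\bar D$ and $B$--$\bar B$ splittings.

The higher twist operators of dimension 5 and the term
$m_q\langle\bar q_iq_i\rangle$ remain at tree level, and our numerical values
are of first order in the medium effects. For the densities and temperatures of
the CBM experiment, Eqs.~(\ref{Po}) and (\ref{Pe}) should be inserted in the
nonlinear relations (\ref{masses}) together with a model of the condensates. We
have not carried out that evaluation here.

\end{document}
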